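\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\veps}{\varepsilon}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\A}{\mathcal A}
\newcommand{\od}{\mathfrak o}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title[Beyond frequent hypercyclicity]{Beyond frequent hypercyclicity for composition operators: ergodic models and odometers}
\author{Claude}
\date{Autonomous unpublished manuscript}

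\begin{abstract}
Bayart and Matheron gave sufficient conditions for a composition operator, and in particular for one induced by an odometer, to be frequently hypercyclic. We obtain necessary and sufficient conditions for two stronger conclusions. For an arbitrary composition operator on a separable Banach function lattice, we determine all the ergodic systems which it realizes with a measure of full support. For odometers with bounded bases, we characterize hereditary frequent hypercyclicity, which turns out to be governed by an exponential threshold.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Linear dynamics}
Let $T$ be a bounded operator on a separable complex Banach space $X$, and put $\mathcal N_T(x,V):=\{n\in\NN:\ T^nx\in V\}$. The operator $T$ is \textbf{frequently hypercyclic} if, for some $x$, this set has positive lower density whenever $V$ is open and nonempty. We are interested in two ways of asking for more.

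By an \emph{ergodic system} $(Y,\Y,\nu,S)$ we mean an invertible ergodic measure-preserving transformation of a standard probability space. We call $S$ a \textbf{model} of $T$ if it is isomorphic to $(X,m,T)$ for some $T$-invariant probability measure $m$ with full support. An operator which has a model is frequently hypercyclic, by Birkhoff's theorem. If every non-atomic ergodic system is a model, then $T$ is \textbf{universal} in the sense of Glasner and Weiss \cite{GW}. The universal weighted shifts on $\ell_p$ and $c_0$ were characterized by Grivaux \cite{Gr}.

Next, $T$ is \textbf{hereditarily frequently hypercyclic} if, given countably many nonempty open sets $V_q$ and sets $A_q\subset\NN$ of positive lower density, there is $x\in X$ such that each $\mathcal N_T(x,V_q)\cap A_q$ has positive lower density. This notion comes from \cite{BGMM}, where it is shown to follow from the Frequent Hypercyclicity Criterion.

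For $\Lambda\subset\TT$, let $X_\Lambda$ be the closed span of the spaces $\ker(T-z)$, $z\in\Lambda$. Given a measure $\sigma$ on $\TT$, the eigenvectors of $T$ are \textbf{$\sigma$-spanning} if $X_\Lambda=X$ for every Borel set $\Lambda$ of full $\sigma$-measure \cite{BG}. They are \textbf{perfectly spanning} if $X_\Lambda=X$ whenever $\TT\setminus\Lambda$ is countable.

\subsection{Composition operators}
Let $(\Omega,\mathcal B,\mu)$ be a nonzero $\sigma$-finite measure space, and let $\varphi:\Omega\to\Omega$ be measurable with $\mu\varphi^{-1}\ll\mu$. Let $\X\subset L_0(\Omega,\mu)$ be a separable Banach space containing an a.e.\ positive function. We assume that $\X$ is a \emph{lattice}: if $|f|\le|g|$ and $g\in\X$, then $f\in\X$ and $\|f\|\le\|g\|$. Finally, we assume that $C_\varphi f:=f\circ\varphi$ is bounded on $\X$.

On $L_p$, frequent hypercyclicity of $C_\varphi$ was characterized by Darji and Pires \cite{DP} for dissipative maps of bounded distortion. To reach conservative maps, Bayart and Matheron \cite[Theorem 3.2]{BM} proved that $C_\varphi$ is frequently hypercyclic when $\mu$ is finite, the periodic indicator functions are total, and a quantitative runaway condition $({\rm H}_\kappa)$ holds. Our first result contains this theorem and describes all the models of $C_\varphi$.

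Given an ergodic system $S$, let $\sigma$ be the maximal spectral type of the operator $Uu:=u\circ S$ on $L_2(\nu)$. Let $H$ be the space of all $u\in L_2(\nu)$ whose spectral measure $\sigma_u$ is carried by the set of eigenvalues of $C_\varphi$. (This set is analytic, hence universally measurable.) Let $\Y_\varphi$ be the $S$-invariant $\sigma$-algebra generated by $H$.

\begin{theorem}\label{thm:models}
An ergodic system $S$ is a model of $C_\varphi$ if and only if
\begin{enumerate}
\item[\rm(a)] $\varphi$ has no invariant probability measure which is absolutely continuous with respect to $\mu$;
\item[\rm(b)] the eigenvectors of $C_\varphi$ are $\sigma$-spanning;
\item[\rm(c)] $\Y_\varphi=\Y$ mod $\nu$.
\end{enumerate}
If only {\rm(a)} and {\rm(b)} are assumed, the factor of $S$ defined by $\Y_\varphi$ is a model of $C_\varphi$.
\end{theorem}

The map $\varphi$ need not be invertible, ergodic or conservative, and no moment condition is imposed on the invariant measures. One consequence is a dichotomy: for invertible $\varphi$, either $C_\varphi$ is universal or it has no strongly mixing model.

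\subsection{Odometers}
Let $\Omega=\prod_{i\ge1}\{0,\dots,m_i-1\}$, where $m_i\ge2$, be endowed with addition with carry, and let $\od(x):=x+1$. Let $\mu=\otimes_i\mu_i$ be a non-atomic product probability measure with full support, such that $C_\od$ is bounded on $L_p(\mu)$, $1\le p<\infty$. Put $\eta_i:=\max_a\mu_i(a)$ and $\delta_i:=\min_a\mu_i(a)$.

These operators were studied in \cite{BDDD,DGV,BM}. For $p\ge2$ they never satisfy the Frequent Hypercyclicity Criterion \cite{DGV}. A sufficient condition for frequent hypercyclicity is given in \cite[Theorem 5.13]{BM}; when $(m_i)$ is bounded, it covers all topologically mixing $C_\od$. Our second result decides, for bounded $(m_i)$, when the hereditary property holds.

Let $M_0:=1$ and $M_j:=m_1\cdots m_j$. The first $j$ digits define a quotient $G_j=\ZZ/M_j\ZZ$ of $\Omega$, and we lift subsets and characters of $G_j$ to $\Omega$. We set
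\[
v_i:=(\eta_i/\delta_i-1)^2,\qquad L_j:=\inf\{L\ge1:\ v_{j+1}+\dots+v_{j+L}\ge1\}\in[1,\infty],
\]
\[
\Lambda_j(B,t):=\Bigl\{\chi\in\widehat{G_j}:\ \Bigl|\int_B\chi\,d\mu\Bigr|\ge t\Bigr\},\qquad
D_j(\veps,t):=\min_{B\subset G_j,\ \mu(B)\ge\veps}\#\Lambda_j(B,t).
\]
Thus $L_j$ is the length of the nearly uniform stretch of digits following the $j$-th one, and $D_j$ counts the large Fourier coefficients produced by the first $j$ digits.

\begin{theorem}\label{thm:her}
Assume that $(m_i)$ is bounded. Then $C_\od$ is hereditarily frequently hypercyclic on $L_p(\mu)$ if and only if
\begin{enumerate}
\item[$(*)$] for every $\veps\in(0,1)$, there is $t>0$ such that $\log L_j\le D_j(\veps,t)$ for all large $j$.
\end{enumerate}
\end{theorem}

For instance, let $m_i=2$, and let $\mu_i(0)=3/4$ along a sequence $i_1<i_2<\cdots$ and $\mu_i(0)=1/2$ elsewhere. Then $C_\od$ is always frequently hypercyclic, and it is hereditarily so exactly when $\log\log i_k=O(\log k)$. We have no characterization for unbounded $(m_i)$.

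\subsection{Organization of the paper}
Theorem \ref{thm:models} is proved in Section \ref{sec:models} by a Baire category argument. The passage between eigenfunctions of $\varphi$ and invariant functions of $\varphi\times S^{-1}$ is the one behind Keane's multiplier theorem \cite[Section 2.7]{Aar}, and the extraction of eigenvectors from invariant measures goes back to Flytzanis \cite{Fl}. Theorem \ref{thm:her} is proved independently in Section \ref{sec:her}, by a covering argument in one direction and Gaussian concentration in the other. Each section ends with applications.

\section{Models of composition operators}\label{sec:models}

\subsection{Framework}
We write $T=C_\varphi$ and fix an ergodic system $S$. We use some standard facts on function lattices. Convergent sequences in $\X$ have a.e.\ convergent subsequences. Since $\X$ is separable, so is the measure algebra, and dominated convergence holds in $\X$ \cite[Proposition 1.a.7]{LT}. Measurable maps $\Phi:Y\to\X$ correspond to jointly measurable \emph{kernels} $F$ with $F(\cdot,y)=\Phi(y)\in\X$. We put $F_x:=F(x,\cdot)$.

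We say that $\Phi$ is \textbf{equivariant} if $\Phi\circ S=T\circ\Phi$ a.e., that is,
\[
F(\varphi x,y)=F(x,Sy)\quad\text{a.e.},
\]
and \textbf{full} if its law has full support. So $S$ is a model if and only if some full equivariant map generates $\Y$ mod $\nu$.

\begin{lemma}\label{lem:fixed}
If {\rm(b)} holds, or if there is a full equivariant map, then $T$ has an a.e.\ positive fixed vector $h$.
\end{lemma}
\begin{proof}
In the first case, let $h_k:=|e_k|$, where $(e_k)$ is a total sequence of eigenvectors with unimodular eigenvalues. In the second case, let
\[
h_k(x):=\sup\{s\ge0:\ \nu(|F_x|\ge s)\ge1/k\}.
\]
Then $h_k\circ\varphi=h_k$. If $\Phi$ is bounded on a set $Y_k$ with $\nu(Y_k)\ge1-\frac1{2k}$, then $h_k\le2k\int_{Y_k}|\Phi|\,d\nu$, so $h_k\in\X$.

The functions vanishing on a given set of positive measure form a proper closed subspace of $\X$. Hence, in both cases, $\sup_kh_k>0$ a.e., and we take $h:=\sum_k2^{-k}h_k/(1+\|h_k\|)$.
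\end{proof}

Division by $h$ commutes with composition by $\varphi$, and only the measure class of $\mu$ matters. So, in both directions of Theorem \ref{thm:models}, \emph{we may assume that $\mathbf 1\in\X$ and $\mu(\Omega)=1$}. Then $L_\infty\subset\X$, and on bounded subsets of $L_\infty$, convergence in $\X$ is convergence in measure. The truncations $\tau_kf:=f\min(1,k/|f|)$ commute with $T$ and with unimodular scalars, and $\tau_kf\to f$ for all $f\in\X$.

Let $\kappa:=\mu\otimes\nu$, and let $\mathcal I$ be the $\sigma$-algebra of sets invariant mod $\kappa$ under $\varphi\times S^{-1}$. A kernel is equivariant exactly when it is $\mathcal I$-measurable. We fix a countable algebra $\A\subset\mathcal I$ which generates $\mathcal I$ mod $\kappa$ and is stable under $\mathrm{id}\times S^{\pm1}$. For $E\in\A$, put $E^y:=\{x:\ (x,y)\in E\}$.

Let $\mathcal E$ be the space of equivariant maps, with the topology of convergence in $\nu$-measure. It is completely metrizable. By truncation and bounded approximation, the maps with $\A$-simple kernels are dense in $\mathcal E$.

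\subsection{Equivariant maps and eigenvectors}

\begin{lemma}\label{lem:nec}
Let $\Phi\in\mathcal E$ have a bounded kernel, let $v\in L_2(\nu)$, and let $\Lambda$ be a Borel set carrying $\sigma_v$. Then $\int\Phi\bar v\,d\nu\in\X_\Lambda$.
\end{lemma}
\begin{proof}
Projecting onto the cyclic subspace of $v$ and applying the spectral theorem, we get a contraction $J:L_2(\nu)\to L_2(\sigma_v)$ with $JUu(z)=zJu(z)$ and $\langle u,v\rangle=\int Ju\,d\sigma_v$. Let $e(x,z)$ be a jointly measurable version of $JF_x(z)$. Since $F_{\varphi x}=UF_x$, we have $e(\varphi x,z)=ze(x,z)$ a.e. Hence $\tau_ke(\cdot,z)\in\ker(T-z)$ for $\sigma_v$-a.e.\ $z$, and
\[
\int\tau_ke(\cdot,z)\,d\sigma_v(z)\in\X_\Lambda .
\]
These functions are bounded by $\|F\|_\infty\|v\|_2$, and converge a.e.\ to the function $x\mapsto\langle F_x,v\rangle$, which is $\int\Phi\bar v\,d\nu$.
\end{proof}

\begin{lemma}\label{lem:gen}
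The maps of $\mathcal E$ together generate $\Y_\varphi$ mod $\nu$. If {\rm(b)} holds then, for a.e.\ $y$, the sets $E^y$, $E\in\A$, generate $\mathcal B$ mod $\mu$.
\end{lemma}
\begin{proof}
If $v\perp H$, then $\sigma_v$ is carried by a Borel set containing no eigenvalue. By Lemma \ref{lem:nec}, a bounded equivariant kernel therefore satisfies $F_x\in H$ a.e. By truncation, every $\Phi\in\mathcal E$ is $\Y_\varphi$-measurable.

By measurable selection \cite[Lemma 5.29]{BM09}, there are countably many $\sigma$-measurable maps $e_i:\TT\to\X$ such that the $e_i(z)$ have closed span $\ker(T-z)$ for $\sigma$-a.e.\ $z$. Replacing them by all their truncations, we may assume that each has a bounded kernel $e_i(x,z)$. For $v\in L_2(\nu)$ and $n\in\ZZ$, the functional calculus of $U$ defines $F\in L_2(\kappa)$ by $F_x:=e_i(x,U)U^nv$. This function is $\mathcal I$-measurable, and
\begin{equation}\label{eq:coef}
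\langle F_x,v\rangle=\int z^ne_i(x,z)\,d\sigma_v(z).
\end{equation}

Let $\Y'$ be the $\sigma$-algebra generated by $\mathcal E$. The truncations of $F$ are equivariant kernels, so $F_x\in L_2(\Y')$ a.e. If $v\perp L_2(\Y')$, then \eqref{eq:coef} vanishes for all $i,n$. Thus all the $e_i$ vanish $\sigma_v$-a.e., which means that $v\perp H$. This proves that $\Y'=\Y_\varphi$.

Now choose $v$ with $\sigma_v$ equivalent to $\sigma$, and let $g_{i,n}\in\X$ be the function \eqref{eq:coef}. A functional annihilating all the $g_{i,n}$ annihilates all the $e_i(z)$ for $\sigma$-a.e.\ $z$. So the $g_{i,n}$ are total, by (b). Birkhoff's theorem, applied for each fixed $x$, gives
\[
g_{i,n}(x)=\lim_{N\to\infty}\frac1N\sum_{l<N}F(x,S^ly)\,\overline{v(S^ly)}\qquad\kappa\text{-a.e.}
\]
Each function $F(x,S^ly)$ is a.e.\ equal to a $\sigma(\A)$-measurable one. By Fubini's theorem, for a.e.\ $y$, all the $g_{i,n}$ are measurable mod $\mu$ with respect to the sets $E^y$. The same is then true of every $f\in\X$.
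\end{proof}

The next lemma is the only place where (a) is used.

\begin{lemma}\label{lem:sing}
Assume {\rm(a)} and {\rm(b)}. For a.e.\ $y$ and every $\veps>0$, there is $E\in\A$ such that $\kappa(E)<\veps$ and $\mu(E^y)>1-\veps$.
\end{lemma}
\begin{proof}
Let $\pi:=(\mathbf 1_E)_{E\in\A}:\Omega\times Y\to\{0,1\}^\A$. There is a permutation of coordinates $R$ such that $\pi(x,Sy)=R\pi(x,y)$, and $\rho:=\pi_*\kappa$ is $R$-invariant. For a.e.\ $y$, the map $\pi_y:=\pi(\cdot,y)$ generates $\mathcal B$ mod $\mu$ and satisfies $\pi_y\circ\varphi=R\circ\pi_y$ a.e. Fix such a $y$ and put $\rho_y:=(\pi_y)_*\mu$, so that $R_*\rho_y\ll\rho_y$.

Let $w\rho_y$ be the absolutely continuous part of $\rho$ with respect to $\rho_y$. We have $R_*(w\rho_y)\le\rho$ and $R_*(w\rho_y)\ll\rho_y$, hence $R_*(w\rho_y)\le w\rho_y$. The masses being equal, $w\rho_y$ is $R$-invariant. Put $\mu':=(w\circ\pi_y)\mu$. Then $\mu'$ and $\varphi_*\mu'$ are absolutely continuous and have the same image under $\pi_y$, so they are equal. By (a), $\mu'=0$.

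Thus $\rho\perp\rho_y$, and there is a clopen set $C$ with $\rho(C)<\veps$ and $\rho_y(C)>1-\veps$. Take $E:=\pi^{-1}(C)$.
\end{proof}

\subsection{The characterization}
\begin{proof}[Proof of Theorem \ref{thm:models}]
Let $\Phi\in\mathcal E$ be full and generate $\Y$. Then $T$ is hypercyclic. If (a) failed for a measure $\mu'$, then $f\mapsto\int\min(1,|f|)\,d\mu'$ would be continuous, nonconstant and $T$-invariant, which is impossible. If $\Lambda$ carries $\sigma$, Lemma \ref{lem:nec} shows that $\tau_k\Phi$ takes its values in $\X_\Lambda$ a.e., for every $k$. Hence so does $\Phi$, which gives (b). Finally, (c) follows from Lemma \ref{lem:gen}.

Conversely, assume (a) and (b). We show that a generic $\Phi\in\mathcal E$ is full and generates $\Y_\varphi$.

Let $V\subset\X$ be open and nonempty. The set $O_V:=\{\Phi:\ \nu(\Phi\in V)>0\}$ is open in $\mathcal E$; let us show that it is dense. By Lemma \ref{lem:gen}, for a.e.\ $y$ there is an $\A$-simple kernel $G$ with values in $\mathbb Q+i\mathbb Q$ such that $G(\cdot,y)\in V$. By countability, we may fix $G$, $r>0$ and a set $Y_0$ of positive measure such that $B(G(\cdot,y),r)\subset V$ for all $y\in Y_0$. Given $\veps>0$, Lemma \ref{lem:sing} and countability provide $E\in\A$ such that $\kappa(E)<\veps$, and $\mu(E^y)>1-\veps$ for all $y$ in a subset of $Y_0$ of positive measure. For any $\A$-simple kernel $F$, put
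\[
F_\veps:=G\,\mathbf 1_E+F\,(1-\mathbf 1_E).
\]
Since $F$ and $G$ are bounded, $F_\veps$ belongs to $O_V$ for small $\veps$, and $F_\veps\to F$ in $\mathcal E$ as $\veps\to0$.

Next, for $C\in\Y_\varphi$ and $\veps>0$, let $O_{C,\veps}$ be the set of all $\Phi$ such that $\|\theta\circ\Phi-\mathbf 1_C\|_1<\veps$ for some continuous $\theta:\X\to[0,1]$. This set is open. By Lemma \ref{lem:gen} and the density of simple kernels, the maps $y\mapsto\mathbf 1_{E^y}\in\X$, $E\in\A$, generate $\Y_\varphi$. So there is a finite partition $\mathcal P\subset\A$ such that $C$ is within $\veps/2$ of the $\sigma$-algebra generated by those with $E\in\mathcal P$. After an arbitrarily small uniform perturbation, any $\A$-simple kernel takes disjoint sets of values on the atoms of $\mathcal P$. Each $\mathbf 1_{E^y}$, $E\in\mathcal P$, is then a Borel function of $\Phi(y)$. Approximating by continuous functions in $L_1(\Phi_*\nu)$, we get $\Phi\in O_{C,\veps}$. Hence $O_{C,\veps}$ is dense.

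It remains to apply Baire's theorem, letting $V$ run through a countable basis, $C$ through a countable dense subset of $\Y_\varphi$, and $\veps$ through the positive rationals.
\end{proof}

\subsection{Consequences and examples}

\begin{corollary}\label{cor:exist}
$C_\varphi$ has a model if and only if {\rm(a)} holds and $\X_\TT=\X$. It has a weakly mixing model if and only if its eigenvectors are perfectly spanning.
\end{corollary}
\begin{proof}
If $\X_\TT=\X$, then $\X_\Lambda=\X$ for some countable subgroup $\Lambda$ of $\TT$, and (b) holds for the ergodic rotation with spectrum $\Lambda$. This gives the first assertion.

Let $S$ be weakly mixing, let $\Phi\in\mathcal E$ be full, and let $\Lambda$ be co-countable. Lemma \ref{lem:nec} applies to every $v\perp\mathbf 1$. So each $\tau_k\Phi$, and hence $\Phi$, is a.e.\ constant modulo $\X_\Lambda$, and therefore $\X_\Lambda=\X$. Conversely, an operator with perfectly spanning eigenvectors is weakly mixing for a Gaussian measure with full support \cite{BM16}. The natural extension of this system has a full equivariant map, so it satisfies (a) and (b) by the first part of the above proof. One of its factors is then a model.
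\end{proof}

This contains \cite[Theorem 3.2]{BM}. Indeed, the space considered there is a separable lattice after renorming, and periodic vectors are dense. Moreover, $({\rm H}_\kappa)$ provides sets $B$ and integers $n$ with $\mu(B)$ and $\mu(\Omega\setminus\varphi^{-n}B)$ arbitrarily small, which implies (a).

\begin{corollary}\label{cor:univ}
Assume that $\varphi$ has a measurable nonsingular inverse. The following are equivalent:
\begin{enumerate}
\item[\rm(i)] $C_\varphi$ is universal;
\item[\rm(ii)] $C_\varphi$ has a strongly mixing model;
\item[\rm(iii)] $\varphi$ is dissipative and $C_\varphi$ has an a.e.\ positive fixed vector.
\end{enumerate}
\end{corollary}
\begin{proof}
Clearly (i) implies (ii). Assume (ii), with a full map $\Phi$. Lemma \ref{lem:fixed} gives the fixed vector, and we normalize as before. Let $F$ be the kernel of $\tau_k\Phi$. For a.e.\ $x$ in the conservative part $C$ of $\varphi$, the recurrence theorem shows that $F_x$ is a cluster point of $F_{\varphi^nx}=U^nF_x$ in $L_2(\nu)$. By mixing, $F_x$ is constant. So $\mathbf 1_C\Phi(y)$ is a.e.\ independent of $y$, which forces $\mu(C)=0$.

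Assume (iii), normalize, and write $\Omega$ mod $\mu$ as a disjoint union $\bigcup_{n\in\ZZ}\varphi^n(W)$. Condition (a) is clear. For $B\subset W$, the vector $e_B(z):=\sum_nz^n\mathbf 1_{\varphi^n(B)}$ lies in $\ker(T-z)$ and depends continuously on $z\in\TT$. In particular (c) always holds. If $S$ is non-atomic, then $\sigma$ has full support by Rokhlin's lemma, so any set $\Lambda$ carrying $\sigma$ is dense. Then $\X_\Lambda$ contains all the $e_B(z)$, hence their Fourier coefficients $\mathbf 1_{\varphi^n(B)}$, and (b) follows.
\end{proof}

For bilateral weighted shifts on $\ell_p$ or $c_0$, the characterization of universality is due to Grivaux \cite{Gr}.

\begin{example}\label{ex:odo}
For any odometer, $C_\od$ has a model if and only if $\mu$ is singular with respect to Haar measure, and it has no strongly mixing model. If $m_i=2$ and $\mu_i(0)=3/4$ for all $i$, its only model is $\od$ with Haar measure.
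\end{example}
\begin{proof}
The characters are total eigenvectors, and $\od$ is conservative and ergodic \cite[Section 1.5]{BM}. Haar measure is the only invariant probability measure, and by Kakutani's theorem it is either equivalent or singular to $\mu$. So the first sentence follows from the two corollaries.

In the last case, the eigenvalues are found by a classical argument (compare \cite{Os}). If $f\circ\od=zf$ with $z\in\TT$ and $f\neq0$, we may assume that $|f|=1$. Then $f(x)=z^{x\bmod2^j}f_j(x_{j+1},\dots)$. By martingale convergence $|\int f_j|\to1$, while $|\int f_j|=\frac14|3+z^{2^j}|\,|\int f_{j+1}|$. Thus $z^{2^j}\to1$, so $z$ is a dyadic root of unity. By (c), a model has discrete spectrum made of such roots. Being infinite, it is the dyadic odometer.
\end{proof}

\section{Hereditarily frequently hypercyclic odometers}\label{sec:her}

\subsection{Notation}
In this section $T=C_\od$ and $m:=\sup_im_i<\infty$. We denote by $\lambda$ the uniform probability measure on any finite group, and we put $e(\theta):=e^{2\pi i\theta}$ and $P_i(z):=\sum_a\mu_i(a)z^a$. A character of $G_j$ has the form $\chi(x)=z^x$ with $z^{M_j}=1$, and
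\begin{equation}\label{eq:prod}
\int\chi\,d\mu=\prod_{i\le j}P_i(z^{M_{i-1}}).
\end{equation}
If $\omega^{m_i}=1$ and $\omega\ne1$, then $P_i(\omega)=\sum_a(\mu_i(a)-\delta_i)\omega^a$, so that
\begin{equation}\label{eq:root}
|P_i(\omega)|\le1-m_i\delta_i\le\sqrt{v_i}.
\end{equation}
The density $h_i:=m_i\mu_i$ satisfies $|h_i^{\pm1}-1|\le\sqrt{v_i}$. For $A\subset\ZZ_+$ and $E\subset\Omega$, we put
\[
d_j(A):=\frac{\#(A\cap[0,M_j))}{M_j},\qquad\bar\mu_j(E):=\frac1{M_j}\sum_{n=0}^{M_j-1}\mu(E-n).
\]
Since $m<\infty$, a set $A$ has positive lower density if and only if $\liminf d_j(A)>0$.

\subsection{Large Fourier coefficients}
We first show that multiplicative constants play no role in $(*)$. This is what will make our necessary and sufficient conditions meet.

\begin{lemma}\label{lem:grow}
Let $\psi_1,\dots,\psi_s\in\widehat{G_j}$ satisfy $0<c\le|\int\psi_r\,d\mu|\le1-c$ and $\sum_{r'}|\mathrm{Cov}_\mu(\psi_r,\psi_{r'})|\le C$ for all $r$. Then, for all $B$ and $t>0$,
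\[
\#\Lambda_j(B,ct/2)\ge(s/K-1)\,\#\Lambda_j(B,t),\qquad\text{where }K:=16C/(ct)^2.
\]
\end{lemma}
\begin{proof}
Put $a_r:=\int\psi_r\,d\mu$ and $b(\chi):=\int_B\chi\,d\mu$. The Gram matrix of the $\psi_r-a_r$ has norm at most $C$. Hence, for every $\chi$,
\[
\sum_r|b(\chi\psi_r)-a_rb(\chi)|^2\le C\quad\text{and}\quad\sum_r|b(\chi\bar\psi_r)-\bar a_rb(\chi)|^2\le C.
\]
By the first inequality, there are at least $(s-K)\#\Lambda_j(B,t)$ pairs $(\chi,r)$ with $\chi\in\Lambda_j(B,t)$ and $|b(\chi\psi_r)-a_rb(\chi)|\le ct/4$. For such a pair, $\chi':=\chi\psi_r$ belongs to $\Lambda_j(B,ct/2)$, and
\[
|b(\chi'\bar\psi_r)-\bar a_rb(\chi')|\ge(1-|a_r|^2)|b(\chi)|-ct/4>ct/4.
\]
By the second inequality, each $\chi'$ comes from at most $K$ pairs.
\end{proof}

\begin{fact}\label{fact:psi}
Let $u>0$. For each $i$ with $v_i\ge u$, there is a character $\psi_i(x)=e(k_ix/M_i)$, $1\le k_i\le m_i/2$, such that $|\int\psi_i\,d\mu|\ge c(u,m)>0$. Moreover, $|\mathrm{Cov}_\mu(\psi_i,\psi_{i'})|\le2\pi\,2^{-|i-i'|}$.
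\end{fact}
\begin{proof}
We have $\eta_i-\delta_i\ge\frac1m\frac{\sqrt u}{1+\sqrt u}$. By Fourier inversion and conjugation, there is $k_i\in[1,m_i/2]$ with $|P_i(e(k_i/m_i))|\ge(\eta_i-\delta_i)/2$. For $l<i$, the $l$-th factor in \eqref{eq:prod} is an average of points in an arc of angle at most $2\pi(1-1/m)2^{l-i}$. Its modulus is thus at least $\cos(\pi(1-1/m)2^{l-i})$, and the product of these cosines is bounded below. Finally, if $i<i'$, then $\psi_{i'}$ is uniformly within $2\pi k_{i'}M_i/M_{i'}\le2\pi\,2^{i-i'}$ of a function of the digits of rank $>i$, which is independent of $\psi_i$.
\end{proof}

\begin{lemma}\label{lem:ratio}
If $v_i\to0$, then $D_j(\veps,t)$ is bounded in $j$ for all $\veps,t$. Otherwise, there is $c>0$ such that $D_j(\veps,ct)/D_j(\veps,t)\to\infty$ whenever $0<t\le\veps<1$.
\end{lemma}
\begin{proof}
By \eqref{eq:prod} and \eqref{eq:root}, $|\int\chi\,d\mu|\le\sqrt{v_i}$ for $\chi\in\widehat{G_i}\setminus\widehat{G_{i-1}}$. This gives the first assertion.

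For the second one, note that $D_j(\veps,t)\ge1$ because of the trivial character. Apply Fact \ref{fact:psi} to infinitely many $i$ with the same $u$. Let $r_i$ be the least $r\ge1$ such that $|\int\psi_i^r\,d\mu|\le3/4$. We claim that $r_i$ exists for large $i$, and that $r_ik_i/M_i\to0$.

Indeed, let $Q_n(\theta):=\prod_{l\le n}|P_l(e(M_{l-1}\theta))|$. Since $\mu$ is non-atomic, $\int_0^1Q_n^2=\sum_{x\in G_n}\mu(x)^2\to0$. So, given $\beta\in(0,1)$, some $Q_n$ is less than $3/4$ on an open interval contained in $(0,\beta)$. For large $i$, this interval contains a point $rk_i/M_i$, and then $|\int\psi_i^r\,d\mu|<3/4$ by \eqref{eq:prod}. This proves the claim.

Put $\psi_i':=\psi_i^{r_i}$. If $r_i>1$, both $\psi_i$ and $\psi_i^{r_i-1}$ have a mean of modulus $>3/4$, hence a variance $<7/16$, so $|\int\psi_i'\,d\mu|\ge\frac9{16}-\frac7{16}$. In all cases, $|\int\psi_i'\,d\mu|$ stays away from $0$ and $1$. By the claim, for fixed $n$, the character $\psi_i'$ is uniformly within $o(1)$ of a function of the digits of rank $>n$. So a subsequence of $(\psi_i')$ satisfies the assumptions of Lemma \ref{lem:grow} with $C=2$. We apply that lemma with $s\to\infty$ as $j\to\infty$.
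\end{proof}

\begin{corollary}\label{cor:dich}
If $(*)$ holds, then $v_i\not\to0$, all $L_j$ are finite, and for every $\veps$ there is $t$ such that $\log(L_j+1)=o(D_j(\veps,t))$. If $(*)$ fails, there is $\veps$ such that $\limsup_j(\log L_j)/D_j(\veps,t)=\infty$ for all $t\in(0,\veps]$.
\end{corollary}
\begin{proof}
If $v_i\to0$, then $L_j\to\infty$ and $D_j$ is bounded, so $(*)$ fails and the last conclusion holds. Otherwise all $L_j$ are finite, and we use the second part of Lemma \ref{lem:ratio}. If $(*)$ holds with $t\le\veps$, replace $t$ by $ct$. If it fails for $\veps$, then $\log L_j>D_j(\veps,ct)$ for infinitely many $j$.
\end{proof}

\subsection{Necessity}
Assume that $(*)$ fails, and take $\veps$ from Corollary \ref{cor:dich}. The idea is that, on a long range of times, every orbit follows one of a few periodic patterns. A single set $A$ can avoid these patterns one after the other.

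Fix an integer $k\ge8/\veps$. For each $j$, take $B\subset G_j$ with $\mu(B)\ge\veps$ such that $\Lambda:=\Lambda_j(B,1/k)$ has cardinality $D=D_j(\veps,1/k)$. The unit ball of $\operatorname{span}\Lambda\subset L_2(G_j,\lambda)$ has a $\frac1k$-net $p_1,\dots,p_N$ with $N\le(3k)^{2D}$. By Corollary \ref{cor:dich}, there are arbitrarily large $j$ with $2^{L_j-1}\ge k^{N+1}$. Fix such a $j$, and then $j'<j+L_j$ with $M_{j'}\ge k^{N+1}M_j$.

Write the points of $\Omega$ as $(x,x')$, where $x\in G_j$ and $x'$ consists of the remaining digits. Let $\rho'$ be the product measure on these digits which is uniform for $j<i\le j'$ and equal to $\mu_i$ for $i>j'$. Put $\rho:=\mu_{|B}\otimes\rho'$. The density of $\rho$ with respect to $\mu$ has squared $L_2$-norm at most $\prod_{j<i\le j'}(1+v_i)<4$, so that
\begin{equation}\label{eq:ac}
\rho(E)\le2\,\mu(E)^{1/2}\quad\text{for every Borel set }E.
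\end{equation}

Given $E$, define on $G_j$ the functions $u(x):=\rho'\{x':\ (x,x')\in E\}$ and $g_E(n):=\int_Bu(x+n)\,d\mu(x)$. Adding an integer $n\in[0,k^NM_j]$ to $(x,x')$ adds to $x'$ an integer $q\le k^N$. This translation changes the $\rho'$-measure of any set by at most $qM_j/M_{j'}$. Hence
\begin{equation}\label{eq:per}
|\rho(E-n)-g_E(n)|\le1/k\qquad(0\le n\le k^NM_j).
\end{equation}
Moreover $g_E=\sum_\chi\hat u(\chi)\bigl(\int_B\chi\,d\mu\bigr)\chi$ and $\|u\|_2\le1$. So $g_E$ is within $1/k$ of the unit ball of $\operatorname{span}\Lambda$, and
\begin{equation}\label{eq:net}
\|g_E-p_s\|_{L_2(\lambda)}\le2/k\quad\text{for some }s\le N.
\end{equation}

On the interval $I_s:=(k^{s-1}M_j,k^sM_j]$, $1\le s\le N$, let $A$ coincide with one of the periodic sets $\{\re p_s\ge\veps/2\}$ and $\{\re p_s<\veps/2\}$, chosen to have density at least $1/2$. We do this for every $k$, taking the ranges $(M_j,k^NM_j]$ pairwise disjoint, and we put all other positive integers in $A$. Then $A$ has lower density at least $1/4$.

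By \eqref{eq:ac}, there are balls $V_0,V_1$ centred at $0$ and $\mathbf 1$, depending only on $\veps$ and $p$, with the following property. For any $f$, if $E:=\{\re f>1/2\}$, then
\[
T^nf\in V_0\implies\rho(E-n)\le\veps/4,\qquad T^nf\in V_1\implies\rho(E-n)\ge3\veps/4 .
\]
Fix $f$ and $k$, and take $s$ from \eqref{eq:net}. Let $V:=V_0$ if the first periodic set was chosen on $I_s$, and $V:=V_1$ otherwise. By \eqref{eq:per}, every $n\in I_s\cap A\cap\mathcal N_T(f,V)$ satisfies $|g_E(n)-p_s(n)|\ge\veps/8$. By Chebyshev's inequality, $A\cap\mathcal N_T(f,V)$ occupies a proportion at most $1/k+(16/(k\veps))^2$ of $[1,k^sM_j]$.

Letting $k\to\infty$, we see that one of the sets $A\cap\mathcal N_T(f,V_0)$ and $A\cap\mathcal N_T(f,V_1)$ has lower density $0$. So $T$ is not hereditarily frequently hypercyclic.\qed

\subsection{Sufficiency}
We now need one periodic pattern which meets exponentially many prescribed sets. We obtain it by thresholding Gaussian fields. Recall that if $\Psi$ is an $a$-Lipschitz function of a standard Gaussian vector, then $\PP(\Psi-\mathbb E\Psi\ge r)\le\exp(-r^2/(2a^2))$ \cite[Theorem 5.6]{BLM}.

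\begin{lemma}\label{lem:gauss}
Given $\veps,\alpha,\gamma,t\in(0,1)$, there is $c>0$ with the following property. Let $a_1,\dots,a_L:G_j\to[0,1]$ satisfy $\int a_l\,d\lambda\ge\alpha$, and assume that $\log(L+1)<cD_j(\veps,t)$. Then there is $E\subset G_j$ with $\lambda(E)\le\gamma$ such that the set $R:=\{n:\ \mu(E-n)\ge1-10\veps\}$ satisfies $\int_Ra_l\,d\lambda\ge c$ for all $l$.
\end{lemma}
\begin{proof}
Put $D:=D_j(\veps,t)$ and $B_1:=G_j$. As long as $\mu(B_s)\ge\veps$, choose $\Lambda_s\subset\Lambda_j(B_s,t)$ of cardinality $D$, and $\omega_{s,\chi}\in\TT$ with $\omega_{s,\chi}\int_{B_s}\chi\,d\mu\ge t$ for $\chi\in\Lambda_s$. Set
\[
K_s:=\frac1D\re\sum_{\chi\in\Lambda_s}\omega_{s,\chi}\chi,\qquad C_s:=B_s\cap\{K_s\ge t/2\},\qquad B_{s+1}:=B_s\setminus C_s.
\]
Since $K_s\le1$ and $\int_{B_s}K_s\,d\mu\ge t$, we have $\mu(C_s)\ge t/2$. So the process stops after at most $2/t$ steps, with $\mu(\bigcup_sC_s)>1-\veps$.

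Let $\xi=(\xi_{s,\chi})$ be complex random variables whose real and imaginary parts are independent standard Gaussians. Define
\[
Z_s:=\frac1{\sqrt D}\re\sum_{\chi\in\Lambda_s}\xi_{s,\chi}\omega_{s,\chi}\chi,\qquad W_s:=\frac1{\sqrt D}\re\sum_{\chi\in\Lambda_s}\xi_{s,\chi}\chi .
\]
All values of these fields are standard Gaussians, and $\mathbb E\,Z_s(x+n)W_s(n)=K_s(x)$. Let $\mathcal G$ denote a standard Gaussian. Choose $b>0$ with $\frac2t\PP(\mathcal G>b)\le\gamma/4$, and then $b'>2(b+1)/t$ with $\PP(\mathcal G>tb'/2-b-1)\le\veps$. Put
\[
f:=\min\bigl(1,(\max_sZ_s-b)_+\bigr),\qquad g(n):=\int f(x+n)\,d\mu(x).
\]
By Parseval's identity, $\xi\mapsto f$ and $\xi\mapsto g$ are $D^{-1/2}$-Lipschitz maps into $L_2(\lambda)$.

Fix $n$. The event $\mathcal Q:=\{W_s(n)\ge b'\text{ for all }s\}$ has probability at least $q:=\PP(\mathcal G\ge b')^{2/t}$. For $x\in C_s$, the variable $Z_s(x+n)-K_s(x)W_s(n)$ is a centred Gaussian of variance at most $1$, independent of $\mathcal Q$. Hence $\PP(f(x+n)=1\mid\mathcal Q)\ge1-\veps$. It follows that $\mathbb E(1-g(n)\mid\mathcal Q)\le2\veps$, and so
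\[
\PP\bigl(g(n)\ge1-4\veps\bigr)\ge q/2.
\]

Let $\theta(r):=\min(1,(r-1+5\veps)_+/\veps)$. The variable $\Psi_0:=\int f\,d\lambda$ has mean at most $\gamma/4$, and each $\Psi_l:=\int a_l\,\theta(g)\,d\lambda$ has mean at least $\alpha q/2$. All of them are $(\veps\sqrt D)^{-1}$-Lipschitz in $\xi$. Put $c:=\veps^2\min(\gamma,\alpha q)^2/32$. Each of the $L+1$ events $\{\Psi_0>\gamma/2\}$ and $\{\Psi_l<\alpha q/4\}$ has probability at most $\exp(-cD)$, so some $\xi$ avoids them all.

For this $\xi$, take $E:=\{f\ge1/2\}$. By Markov's inequality, $\lambda(E)\le\gamma$, and $n\in R$ whenever $g(n)\ge1-5\veps$. Thus $\int_Ra_l\,d\lambda\ge\Psi_l\ge c$.
\end{proof}

Different ranges of times require different patterns. We can combine them because the order of magnitude of $n$ can be roughly read off from $x+n$: its low digits look uniform and its high digits do not.

\begin{proposition}\label{prop:run}
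Assume $(*)$. Given $\veps,\alpha\in(0,1)$ and $A\subset\NN$, there are a Borel set $E\subset\Omega$ and $c\in(0,1)$ such that $\sup_{j\ge0}\bar\mu_j(E)\le\veps$ and, for all large $j$,
\[
d_j(A)\ge\alpha\implies d_j\bigl(\{n\in A:\ \mu(E-n)\ge1-\veps\}\bigr)\ge c.
\]
\end{proposition}
\begin{proof}
Put $j_0:=0$ and $j_{k+1}:=j_k+L_{j_k}$, and call $(j_k,j_{k+1}]$ the $k$-th block. There is $\beta<1$ such that, for every block $I$,
\begin{equation}\label{eq:block}
\prod_{i\in I}\int\sqrt{h_i}\,d\lambda\le\beta\qquad\text{and}\qquad\prod_{i\in I}\int h_i^2\,d\lambda\le3m.
\end{equation}
For the first inequality, note that $1-\int\sqrt{h_i}\ge\frac14(\sqrt{\eta_i}-\sqrt{\delta_i})^2\ge c_m\min(v_i,1)$ and $\sum_{i\in I}\min(v_i,1)\ge1$. For the second, bound the last factor by $m$ and the others by $1+v_i$.

For $k<l$, let $x^{k,l}\in\ZZ/(M_{j_l}/M_{j_k})\ZZ$ be the number formed by the digits of $x$ in the blocks $k,\dots,l-1$. Let $\Delta$ be the subset of this group where the density $\prod_{j_k<i\le j_l}h_i$ is at least $1$. By \eqref{eq:block}, both $\mu(x^{k,l}\notin\Delta)$ and $\lambda(\Delta)$ are at most $\beta^{l-k}$. Put
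\[
H_{k,l}:=\{y\in\Omega:\ y^{k,l}\in\Delta\cup(\Delta+1)\}.
\]
The measure $\bar\mu_j$ is the law of $y=x+n$, where $x$ has law $\mu$ and $n$ is independent and uniform in $[0,M_j)$. If $j\le j_k$, then $y^{k,l}\in x^{k,l}+\{0,1\}$. If $j\ge j_l$, then $y^{k,l}$ is uniform. Therefore
\begin{equation}\label{eq:test}
\bar\mu_j(\Omega\setminus H_{k,l})\le\beta^{l-k}\ \text{ if }j\le j_k,\qquad\bar\mu_j(H_{k,l})\le2\beta^{l-k}\ \text{ if }j\ge j_l.
\end{equation}

Choose $K\ge1$ with $3\beta^K/(1-\beta)\le\veps\alpha/4$, and define
\[
S_k:=\bigcap_{s\ge K}H_{k+1,k+1+s}\ \setminus\bigcup_{K\le s\le k}H_{k-s,k}.
\]
Let $j_l\le j<j_{l+1}$. We have $S_k\subset H_{k+1,l}$ if $k<l-K$, and $S_k\cap H_{l+1,k}=\varnothing$ if $k>l+K$. So \eqref{eq:test} gives
\begin{equation}\label{eq:scale}
\bar\mu_j(\Omega\setminus S_l)\le\veps\alpha/4\qquad\text{and}\qquad\sum_{|k-l|>K}\bar\mu_j(S_k)\le\veps\alpha/4.
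\end{equation}
If $|k-l|\le K$ and $F\subset G_{j_k}$, then
\begin{equation}\label{eq:near}
\bar\mu_j(F)\le2(3m)^{K/2}\lambda(F)^{1/2}.
\end{equation}
Indeed, $\bar\mu_j(F)=\lambda(F)$ if $k\le l$. If $k>l$, discarding the carry at rank $j+1$ shows that $\bar\mu_j(F)$ is at most the measure of $F\cup(F-M_j)$ for the density $\prod_{j<i\le j_k}h_i$. Then \eqref{eq:near} follows from \eqref{eq:block} and the Cauchy--Schwarz inequality. We fix $\gamma>0$ with $2(2K+1)(3m)^{K/2}\sqrt\gamma\le\veps/2$.

For each $j\in[j_k,j_{k+1})$ with $d_j(A)\ge\alpha$, let
\[
A_j:=\{n\in A:\ n<M_j,\ \mu(S_k-n)\ge1-\veps/2\}.
\]
By \eqref{eq:scale} and Markov's inequality, $d_j(A_j)\ge\alpha/2$. For $x\in G_{j_k}$, let $a_j(x)$ be the proportion of elements of $A_j$ among the integers of $[0,M_j)$ congruent to $x$. This defines at most $L_{j_k}$ functions on $G_{j_k}$, each of mean at least $\alpha/2$.

Take $t$ associated with $\veps/20$ by Corollary \ref{cor:dich}. For $k$ larger than some $k_0$, Lemma \ref{lem:gauss} applies to these functions with parameters $(\veps/20,\alpha/2,\gamma,t)$. It gives $E_k\subset G_{j_k}$ with $\lambda(E_k)\le\gamma$ such that
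\[
d_j\bigl(\{n\in A_j:\ \mu(E_k-n)\ge1-\veps/2\}\bigr)\ge c
\]
for all the above $j$, where $c$ does not depend on $k$. So $E:=\bigcup_{k>k_0}(S_k\cap E_k)$ satisfies the required implication. By \eqref{eq:scale} and \eqref{eq:near}, $\bar\mu_j(E)\le\veps$ for all $j$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:her}]
Assume $(*)$, and let $(V_q)$ and $(A_q)$ be as in the definition. For each $q$, choose a ball $B(u_q,2r)\subset V_q$ whose centre depends on finitely many digits, hence has some period $N_q$. Split $A_q$ into its $N_q$ residue classes. There is $\alpha\in(0,1)$ such that, for every large $j$, one of these classes $A'$ satisfies $d_j(A')\ge\alpha$. To each class $A'$ corresponds a translate $g$ of $u_q$ such that $T^ng=u_q$ for all $n\in A'$. Enumerate the data so obtained, for all $q$, as $(A'_s,g_s,\alpha_s,r_s)_{s\ge1}$.

Put $f_0:=0$ and $R_s:=2\max_{i\le s}\|g_i\|_\infty$. Inductively, choose $\veps_s\in(0,1)$ with
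\[
R_s\veps_s^{1/p}<2^{-s}\min(1,r_s,r_1c_1,\dots,r_{s-1}c_{s-1}).
\]
Let $E_s,c_s$ be given by Proposition \ref{prop:run} for $(\veps_s,\alpha_s,A'_s)$, and set $f_s:=g_s$ on $E_s$ and $f_s:=f_{s-1}$ elsewhere. Then $\|f_s-f_{s-1}\|_{L_p(\bar\mu_j)}\le R_s\veps_s^{1/p}$ for all $j$. Since $\bar\mu_0=\mu$, the sequence $(f_s)$ has a limit $f\in L_p(\mu)$, and for all $j$ and $s$,
\[
\frac1{M_j}\sum_{n<M_j}\|T^n(f-f_s)\|\le\|f-f_s\|_{L_p(\bar\mu_j)}\le r_sc_s/2 .
\]
So $\|T^n(f-f_s)\|<r_s$ except for a proportion at most $c_s/2$ of the $n<M_j$. On the other hand, $\|T^nf_s-T^ng_s\|<r_s$ whenever $\mu(E_s-n)\ge1-\veps_s$.

Hence, if $s$ comes from $q$, then $d_j(A_q\cap\mathcal N_T(f,V_q))\ge c_s/2$ for all large $j$ such that $d_j(A'_s)\ge\alpha_s$. For every large $j$, one of the $N_q$ indices $s$ coming from $q$ qualifies. Thus $A_q\cap\mathcal N_T(f,V_q)$ has positive lower density.
\end{proof}

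\subsection{Examples}
The first corollary strengthens \cite[Corollaries 5.4 and 5.18]{BM}.

\begin{corollary}\label{cor:bdd}
Let $(m_i)$ be bounded. If $(L_j)$ is bounded, then $C_\od$ is hereditarily frequently hypercyclic. This is the case if $C_\od$ is topologically mixing, or if all the $\mu_i$ are equal to the same non-uniform measure. If $\eta_i-\delta_i\to0$, then $C_\od$ is not hereditarily frequently hypercyclic.
\end{corollary}
\begin{proof}
If $(L_j)$ is bounded, then $v_i\not\to0$, and $D_j(\veps,c\veps)\to\infty$ by Lemma \ref{lem:ratio}. For bounded $(m_i)$, mixing is equivalent to $\eta_i\to1$ \cite{BDDD}, which gives $L_j=1$ eventually. In the last case $v_i\to0$, so $(*)$ fails.
\end{proof}

In particular, the binary odometer with $\mu_i(0)=3/4$, put forward after \cite[Question 5.21]{BM} as possibly not frequently hypercyclic, is hereditarily frequently hypercyclic. It is chaotic and not topologically mixing. An operator with these three properties, asked for in \cite[Question 9.20]{BGMM}, already appears in \cite[Theorem 21.21]{Zh}.

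For non-degenerate digits, Fourier coefficients can be eliminated from the criterion. Put $s_j(u):=\#\{i\le j:\ v_i\ge u\}$.

\begin{corollary}\label{cor:poly}
Assume that $\inf_i\delta_i>0$. Then $C_\od$ is hereditarily frequently hypercyclic if and only if there are $u,C>0$ such that $\log L_j\le s_j(u)^C$ for all large $j$.
\end{corollary}
\begin{proof}
Note that $(m_i)$ is bounded. Suppose that the inequality holds. By Corollary \ref{cor:bdd}, we may assume that $s_j(u)\to\infty$. By \eqref{eq:root}, the $s_j(u)$ characters of $G_j$ given by Fact \ref{fact:psi} satisfy the assumptions of Lemma \ref{lem:grow}, with constants independent of $j$. Applying that lemma more than $C$ times, starting from $t=\veps$, we get $(*)$.

Conversely, assume $(*)$. Then $s_j(u)\to\infty$ for small $u$, so it suffices to bound $\#\Lambda_j(G_j,t)$ by a polynomial in $s_j(t^2/4)$. Let $\chi(x)=z^x$ belong to $\Lambda_j(G_j,t)$, and write $z^{M_{i-1}}=e(\theta_i)$ with $\theta_i\in(-\frac12,\frac12]$. Then $\theta_i=(\theta_{i+1}+n_i)/m_i$ for integers $n_i$ with $|n_i|<m_i$, which vanish for $i>j$ and determine $\chi$.

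If $n_i\ne0$, then $|\theta_i|\ge1/(2m)$. Since $|P_i(w)|^2\le1-\delta_i^2|1-w|^2$ on $\TT$, \eqref{eq:prod} shows that at most $N$ of the $n_i$ are nonzero, with $N$ independent of $j$ and $\chi$. Fix $K$ with $\pi2^{-K}\le t/2$. If $n_i\ne0$ and $n_{i+1}=\dots=n_{i+K}=0$, then $|\theta_{i+1}|\le2^{-K-1}$, and \eqref{eq:root} gives
\[
t\le|P_i(e(\theta_i))|\le\sqrt{v_i}+2\pi|\theta_{i+1}|\le\sqrt{v_i}+t/2.
\]
So every $i$ with $n_i\ne0$ lies at most $NK$ places below an index $i'\le j$ with $v_{i'}\ge t^2/4$. Hence $\#\Lambda_j(G_j,t)\le\bigl(1+2m(NK+1)s_j(t^2/4)\bigr)^N$.
\end{proof}

\begin{example}
Let $m_i=2$, with $\mu_i(0)=3/4$ for $i\in\{i_1<i_2<\cdots\}$ and $\mu_i(0)=1/2$ otherwise. Then $C_\od$ is frequently hypercyclic, and it is hereditarily so if and only if $\log\log i_k=O(\log k)$.
\end{example}
\begin{proof}
For a binary odometer with $\mu_i(1)\le\mu_i(0)$, the operator $C_\od$ is bounded if and only if $\frac{\mu_l(0)}{\mu_l(1)}\prod_{i<l}\frac{\mu_i(1)}{\mu_i(0)}$ is bounded in $l$ \cite[Section 1.4]{BM}. This holds here. By the law of large numbers $\mu$ is singular, so Example \ref{ex:odo} applies. For $i_k\le j<i_{k+1}$ and $u\le4$, we have $L_j=i_{k+1}-j$ and $s_j(u)=k$. So the condition of Corollary \ref{cor:poly} says that $\log(i_{k+1}-i_k)$, or equivalently $\log i_k$, grows at most polynomially.
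\end{proof}

By Example \ref{ex:odo} and Corollary \ref{cor:bdd}, a hereditarily frequently hypercyclic $C_\od$ may have no weakly mixing model. The opposite implication fails too, so the two properties are independent for odometers.

\begin{example}
There is a binary odometer for which $C_\od$ has a weakly mixing model but is not hereditarily frequently hypercyclic.
\end{example}
\begin{proof}
We alternate runs of biased and of uniform digits. The $k$-th biased run has length $k$, ends at some rank $n_k$, and is followed by more than $\exp(2^{n_k})$ uniform digits. The $s$-th biased digit overall satisfies $\mu_i(1)/\mu_i(0)=2^{-s}$. Then $C_\od$ is bounded, and $(*)$ fails because $D_{n_k}(\veps,t)\le2^{n_k}<\log L_{n_k}$.

All digits of the $k$-th biased run vanish with probability tending to $1$. Hence $\psi_k(x):=e(x/2^{n_k})$ tends to $\mathbf 1$ in $L_p(\mu)$. Let $\Gamma$ be the closure in $L_p(\mu)$ of the group of characters. It consists of eigenvectors. Those with a given eigenvalue form a closed nowhere dense subset of $\Gamma$, since $g\psi_k\to g$ and multiplication by $\psi_k$ changes the eigenvalue. By Baire's theorem, the eigenvectors are perfectly spanning, and Corollary \ref{cor:exist} applies.
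\end{proof}

\begin{question}
What replaces $(*)$ when $(m_i)$ is unbounded?
\end{question}

\end{document}
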